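# The Thomas-Fermi approximation for gauge theories without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-volume equation of state of the Thomas-Fermi model of a non-Abelian plasma is derived without any Ansatz for the gauge field. The surface term is obtained exactly for every smooth container, and the curvature term for a ball. The results hold for $SU(2)$ with any number of massive flavors, and for $SU(3)$ under an explicit condition that covers zero baryon number at every coupling. Below a critical coupling the wall is lined by a linearly polarized gluon condensate, and all spherically symmetric solutions in a large ball are unstable. At weak coupling the surface energy is of order $1/\alpha$, rather than $1/\sqrt\alpha$ as previously estimated.

## 1. Introduction

A quark-gluon plasma made in the laboratory occupies a small volume, so its equation of state contains surface and curvature terms. These are usually computed by counting the modes of free partons in a cavity [1]. The contribution of the color field is harder to obtain, because the Yang-Mills equations are non-linear. Screening is well understood in the bulk [2], and there are statistical models of finite quark matter with a color-averaged Coulomb force [3], but neither describes a strong non-Abelian field near a wall.

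Dixon, Kaus and Wudka (DKW) proposed a model that does, called Thomas-Fermi QCD (TFQCD) [4]. In it a locally ideal gas of partons is the source of a classical Yang-Mills field. They solved the model numerically for $SU(2)$ with one massless flavor, in a ball of radius $R$, assuming spherical symmetry. For large $R$ they estimated

$$\mathcal E-\mathcal E_{\rm ideal}\simeq\sqrt{\frac{3\pi}{16\alpha}}\;\frac{R^2}{\lambda^3},\tag{1.1}$$

where $\lambda$ is the thermal wavelength and $\alpha=g^2/4\pi$. They left open the stability of their solutions against non-spherical perturbations, and the case of $SU(3)$ with massive quarks. We know of no later work that settles either question.

In this paper we minimize the thermodynamic potential $\Omega$ of TFQCD over all gauge fields. Take a smooth container of size $R$, volume $\mathcal V$ and area $|\Sigma|$, whose wall is held at color potential $u_0$. We prove that

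$$\Omega=-P_0\mathcal V-\frac{J_*}{g^2}\,|\Sigma|+O(R),\tag{1.2}$$

where $P_0$ is the ideal-gas pressure and, for $SU(2)$,

$$J_*=\min\left\{\int_0^\infty\left[\tfrac12u'^2+U(u)\right]ds\;:\;u(0)=u_0,\quad-\frac{d^2}{ds^2}-u^2\ge0\right\}.\tag{1.3}$$

Here $U/g^2$ is the excess pressure of the partons in a potential $u$, and the operator carries a Dirichlet condition at $s=0$. The problem (1.3) is convex and has a unique solution. For a ball we also find the term of order $R$, with an error $O(\ln R)$.

The constraint in (1.3) says that no charged gluon mode is unstable. When the constraint is active, these gluons condense at the wall. For the system studied by DKW this happens for all $\alpha\le17$. In that range (1.1) does not describe the equilibrium, and no spherically symmetric solution in a large ball is even a local minimum.

Several of the ingredients are known. The instability of strong color-electric fields was found by Mandula and studied by Magg and Sikivie [5]. Screening solutions with external sources, and their stability, are treated in [6]. Vector condensates that break rotational symmetry occur at finite density [7]. The closest precedent is the holographic $p$-wave superconductor of Gubser and Pufu [8]. Our planar layer has the form of their Ansatz, and they gave numerical evidence that it is preferred to the isotropic condensate. The convexity we exploit is related to that of Thomas-Fermi-von Weizsäcker theory [9], and matching bounds built on a one-dimensional profile are used in surface superconductivity [10]. The main new step here is a sharp lower bound that holds for every gauge field.

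Section 2 defines the model and derives these results for $SU(2)$. Section 3 gives explicit equations of state, section 4 treats $SU(3)$, and section 5 discusses the limits of the results. The trial field needed for the curvature term is constructed in the appendix.

## 2. Description of the model

Color vectors are traceless Hermitian matrices, with $X\cdot Y=2\,{\rm tr}\,XY$, $X\times Y=-i[X,Y]$, and orthonormal generators $t^a$. The static background field has time component $\phi$ and space components $A_i$, with the coupling absorbed in both. We write

$$D_i=\partial_i+A_i\times,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,\qquad B^2=\sum_{i<j}|F_{ij}|^2 .$$

The container is a fixed bounded smooth domain dilated by a factor $R$. Its wall is $\Sigma$, and $s$ is the distance to the wall. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, do not depend on $R$. In error estimates, lengths are measured in a fixed unit.

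### 2.1. The partonic pressure

As in [4], $\phi$ shifts the chemical potential of each quark color, and the pressure of the thermal gluons is independent of $\phi$. Thus

$$P(\phi)=P_{\rm gluons}+{\rm tr}\,p(\phi),\qquad p(x)=\sum_fp_f(\mu_f+x),$$

where $p_f$ is the pressure of a free Dirac gas with the mass of flavor $f$. We define $P_0=P(0)$ and $U(\phi)=g^2[P(\phi)-P_0]$. The function $U$ is smooth and gauge invariant, and $U'(0)=0$ because $\phi$ is traceless.

At temperature $T>0$ the susceptibility $p''$ is positive and grows at infinity, so $m^2\equiv\frac12g^2\inf p''$ is positive. The trace of a convex function of a Hermitian matrix is convex [11]. Applying this to $g^2p(x)-m^2x^2$ gives

$$U(\phi+\eta)\ge U(\phi)+U'(\phi)\cdot\eta+\tfrac12m^2|\eta|^2 .\tag{2.1}$$

These are the only properties of $U$ used in this section. For $SU(2)$, $U$ depends only on $u=|\phi|$. We regard it as an even function $U(u)$, and then $U'(u)/u\ge m^2$. For one massless flavor [4],

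$$U=\kappa\left(\frac{u^2}{2\lambda^2}+\frac{u^4}4\right),\qquad\kappa=\frac\alpha{6\pi},\qquad\lambda=\frac1{2\sqrt{3\mu^2+\pi^2T^2}} .\tag{2.2}$$

This satisfies (2.1) with $m^2=\kappa/\lambda^2$, also at $T=0$.

### 2.2. Boundary conditions

Let $n$ be a smooth unit color vector on $\Sigma$, dilated with the container. On the wall we impose

$$\phi=u_0\,n,\qquad A_\parallel=A_\Sigma\equiv-n\times dn ,\tag{2.3}$$

with $u_0>0$. Then $D_\parallel n=0$, so the tangential electric field vanishes on the wall.

The spherically symmetric fields of [4] have $n=\hat r^at^a$ and

$$\phi=\psi(r)\,n,\qquad A=(a(r)-1)\,n\times dn ,\tag{2.4}$$

with $\psi(0)=0$ and $a(0)=1$. For these fields (2.3) reads $\psi(R)=u_0$ and $a(R)=0$. The first is the condition of DKW, who take $u_0=3\pi/2\lambda$. The second is the simplified form of their bag condition, which they use at large $R$. We adopt it throughout.

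### 2.3. The thermodynamic potential

The TFQCD equations are the stationarity conditions of

$$L[A,\phi]=\int d^3x\left[\tfrac12B^2-\tfrac12|D\phi|^2-U(\phi)\right].\tag{2.5}$$

On the fields (2.4) this functional becomes

$$L=4\pi\int_0^Rdr\left[a'^2+\frac{(a^2-1)^2}{2r^2}-a^2\psi^2-r^2\left(\tfrac12\psi'^2+U(\psi)\right)\right].\tag{2.6}$$

Its variation gives the equations of [4], whose function $f$ is $r\psi$:

$$\nabla^2\psi=\frac{2a^2}{r^2}\psi+U'(\psi),\qquad a''=\frac{a^2-1}{r^2}\,a-\psi^2a .\tag{2.7}$$

For fixed $A$, $L$ is strictly concave in $\phi$. Its maximizer $\phi_A$ is the solution of Gauss' law $D^2\phi=U'(\phi)$. We define

$$\mathcal F[A]=\max_\phi L[A,\phi],\qquad\Omega=-P_0\mathcal V+\frac1{g^2}\inf_A\mathcal F[A],\tag{2.8}$$

where $A$ is smooth and the fields obey (2.3).

To see that this is the physical potential, let $U^*(q)=\max_\phi[q\cdot\phi-U(\phi)]$. This is $g^2$ times the excess grand potential density of the partons at fixed color density $q/g^2$. Use $\frac12E^2\ge E\cdot D\phi-\frac12|D\phi|^2$ and $U^*(q)\ge q\cdot\phi-U(\phi)$ with $q=D\cdot E$, and integrate by parts. Both inequalities are saturated at $\phi=\phi_A$, $E=D\phi_A$, so

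$$\mathcal F[A]=\min_E\left\{\int\left[\tfrac12E^2+\tfrac12B^2+U^*(D\cdot E)\right]-\oint_\Sigma u_0\,n\cdot E_\perp\right\}.$$

Hence (2.8) minimizes the grand potential of fields and partons, less the work done by the reservoir that fixes the wall potential. DKW ranked their solutions instead by the volume integral of a local pressure. With anisotropic field stresses that integral is not the grand potential, and its variation does not give (2.7).

We shall bound $\mathcal F$ without solving Gauss' law. For any $\phi$ obeying (2.3), define the residual $\mathcal R=D^2\phi-U'(\phi)$. If $\eta$ vanishes on $\Sigma$, then (2.1) gives

$$L[A,\phi+\eta]\le L[A,\phi]+\int\left(\mathcal R\cdot\eta-\tfrac12m^2|\eta|^2\right).$$

Apply this once at $\phi_A$, where $\mathcal R=0$, and once at $\phi$, maximizing over $\eta$. The result is

$$L[A,\phi]+\frac{m^2}2\int|\phi-\phi_A|^2\;\le\;\mathcal F[A]\;\le\;L[A,\phi]+\frac1{2m^2}\int|\mathcal R|^2 .\tag{2.9}$$

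### 2.4. The surface layer

For a function $f$ on $s>0$ define

$$\|f\|_*^2=\sup_h\frac{\int f^2h^2\,ds}{\int h'^2\,ds},\qquad h(0)=0,\quad h'\in L^2 .$$

This is a norm, it increases with $|f|$, and the constraint in (1.3) is $\|u\|_*\le1$. We need three facts.

- **(a)** Stretching gives $\|f(\cdot/l)\|_*=l\,\|f\|_*$.
- **(b)** Hardy's inequality $\int h^2/s^2\le4\int h'^2$ gives $\|f\|_*\le2\sup s|f(s)|$.
- **(c)** If $h_0''+f^2h_0=0$ has a solution that is positive for $s>0$, then $\|f\|_*\le1$. Indeed $\int(h'^2-f^2h^2)=\int h_0^2\,[(h/h_0)']^2$ for compactly supported $h$, and such $h$ are dense.

Write $j=\frac12u'^2+U(u)$ and $J[u]=\int_0^\infty j\,ds$, always with $u(0)=u_0$. For a planar field $\phi=u(s)t^3$, $A=w(s)\,t^1dx$, the analogue of $\mathcal F$ per unit area is

$$G[w]=\tfrac12\int w'^2-\min_u\left\{J[u]+\tfrac12\int w^2u^2\right\},\qquad w(0)=0,\quad w'\in L^2 .$$

The inner minimizer is unique and obeys $u''=(w^2+U'(u)/u)\,u$. By the maximum principle, $0<u\le u_0e^{-ms}$.

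We first show that $G$ has a minimum. By (b), the trial function $\tilde u=u_0e^{-2u_0s}$ has $\|\tilde u\|_*<1$, so $G\ge c\int w'^2-C$. Moreover $G$ is the supremum, over $|u|\le u_0e^{-ms}$, of $\frac12\int(w'^2-w^2u^2)-J[u]$. Each of these functionals is weakly lower semicontinuous in $w$, by dominated convergence and the bound $w(s)^2\le s\int w'^2$. So $G$ has a minimizer $w$, which we may take non-negative.

From now on $w$ denotes this minimizer and $u$ the corresponding potential. The one-dimensional form of the right side of (2.9) gives

$$\begin{aligned}0\le G[w+\epsilon h]-G[w]\le{}&\epsilon\int(w'h'-u^2wh)+\frac{\epsilon^2}2\int(h'^2-u^2h^2)\\&+\frac1{2m^2}\int(2\epsilon wh+\epsilon^2h^2)^2u^2 .\end{aligned}$$

The term linear in $\epsilon$ must vanish for all $h$, including $h=w$. Therefore

$$u''=w^2u+U'(u),\qquad w''=-u^2w,\qquad\int w'^2=\int w^2u^2 .\tag{2.10}$$

If $w\not\equiv0$, then $w>0$ for $s>0$, and (c) gives $\|u\|_*\le1$. If $w\equiv0$, the term of order $\epsilon^2$ gives the same conclusion.

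Now let $\tilde u$ be any function with $\tilde u(0)=u_0$ and $\|\tilde u\|_*\le1$. Then

$$J[\tilde u]\ge J[\tilde u]+\tfrac12\int(w^2\tilde u^2-w'^2)\ge J[u]+\tfrac12\int(w^2u^2-w'^2)=J[u].$$

So $u$ solves (1.3), with $w^2$ acting as the Lagrange multiplier. The solution is unique because $J$ is strictly convex and the constraint set is convex.

Since $w'(s)=\int_s^\infty u^2w$, the function $w$ rises to a finite limit $w_\infty$. The functions $u$, $u'$, $u''$, $w'$ and $w-w_\infty$ all decay exponentially. The equations (2.10) have the first integral $\frac12u'^2-U=\frac12(w'^2+w^2u^2)$, and so

$$\int\left(\tfrac12u'^2-U\right)=\int w'^2 .\tag{2.11}$$

Finally, let $u_n$ be the unconstrained minimizer of $J$, which we call the normal layer. Its value is $J_n=\int_0^{u_0}\sqrt{2U}\,du$. By (2.10), $w\equiv0$ exactly when $u=u_n$, and by uniqueness this holds exactly when $u_n$ obeys the constraint. Hence there is a condensate if and only if

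$$\|u_n\|_*>1,\tag{2.12}$$

and in that case $J_*>J_n$.

### 2.5. A lower bound for arbitrary gauge fields

Choose $k\propto1/R$ so large that normal coordinates $(y,s)$, with $y\in\Sigma$, are valid for $s\le1/k$, and the principal curvatures obey $|k_i|\le k$. At depth $s$, lengths along the principal directions are multiplied by $\gamma_i=1-k_is$.

Let $A$ be any field obeying (2.3). Parallel transport from the wall puts it in the gauge $A_s=0$ in this collar. Then $A=A_\Sigma+W$, with $W=0$ at $s=0$. Let $W_1,W_2$ be the components of $W$ along the unit principal directions at $y$. Dropping the square of the normal magnetic field gives

$$B^2\ge\sum_i\frac{|\partial_sW_i|^2}{\gamma_i^2}.$$

In this gauge choose the trial potential

$$\phi=u(z)\,n(y),\qquad z=\frac s{1-ks},\tag{2.13}$$

extended by zero for $s\ge1/k$. Its tangential derivative is $W\times\phi$, and $|W_i\times\phi|\le u\,|W_i|$. Setting $\omega_1=\gamma_2/\gamma_1=1/\omega_2$, we obtain

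$$\begin{aligned}L[A,\phi]\ge{}&\frac12\sum_i\oint_\Sigma\int ds\;\omega_i\left(|\partial_sW_i|^2-u(z)^2|W_i|^2\right)\\&-\oint_\Sigma\int ds\;\gamma_1\gamma_2\left[\tfrac12z'^2u'(z)^2+U\right].\end{aligned}\tag{2.14}$$

The variable $z$ was chosen because $z'=(1-ks)^{-2}=(1+kz)^2$ satisfies $1/z'\le\omega_i\le z'$. Each $s$ integral in the first line is therefore at least

$$\int_0^\infty dz\left(|\partial_zW_i|^2-u(z)^2|W_i|^2\right),$$

which is non-negative because $\|u\|_*\le1$. In the second line, $\gamma_1\gamma_2\le(1+kz)^2$. Thus for every $A$,

$$\mathcal F[A]\ge L[A,\phi]\ge-|\Sigma|\int_0^\infty(1+kz)^4j(z)\,dz=-J_*|\Sigma|-O(R).\tag{2.15}$$

In a ball $\omega_i=1$, and no change of variable is needed. Let $\zeta(s)$ be a smooth cutoff that falls from 1 to 0 between $s=\delta R$ and $s=2\delta R$, with $\delta$ small and fixed. Taking $\phi=\zeta(s)u(s)n$ gives

$$\mathcal F[A]\ge-4\pi\int_0^\infty(R-s)^2j\,ds-O(e^{-cR}).\tag{2.16}$$

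### 2.6. The equation of state for large $R$

To saturate (2.15) we need a condensate with $W_1\times W_2=0$, so we give it a single direction in space and in color. On a closed surface such directions generally have singular points.

Take a smooth one-form on $\Sigma$ and a smooth color vector orthogonal to $n$, both dilated with the container. Generically they have finitely many zeros, all non-degenerate. Normalize them to unit fields $\xi$ and $\tau$. Let $\varrho(y)\le CR$ be comparable to the distance to the zeros and smooth away from them, with $\varrho=R$ if there are none. Then $|\nabla\xi|$, $|\nabla\tau|$ and $|A_\Sigma|$ are all at most $C/\varrho$.

Let $\chi(x)$ rise smoothly from 0 at $x\le1$ to 1 at $x\ge2$, and set

$$A=\zeta(s)\left[A_\Sigma+w(s)\,\chi\!\left(\frac\varrho{1+s}\right)\xi\,\tau\right],\qquad\phi=\zeta(2s)\,u(s)\,n .\tag{2.17}$$

The condensate is thus removed from a cone under each singular point. The field strength has no term quadratic in $w$, and

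$$F=\zeta\chi\,w'\,(ds\wedge\xi)\,\tau+F_1 .$$

The remainder obeys $|F_1|\le C/\varrho$ where $\varrho\ge1+s$, and $|F_1|\le C/R^2$ elsewhere. Hence

$$\int|F_1|^2\le C\int_0^{2\delta R}\ln\frac{CR}{1+s}\,ds+O(1)=O(R).$$

The cross term in $B^2$ is at most $C\int w'\,ds\oint_\Sigma\varrho^{-1}=O(R)$.

All other terms in $L$ decay exponentially in $s$. In them the metric factors $1+O(s/R)$ cause an error $O(R)$, and the cones an error $O(1)$. Using the last identity in (2.10),

$$L[A,\phi]=|\Sigma|\left[\tfrac12\int(w'^2-w^2u^2)-J_*\right]+O(R)=-J_*|\Sigma|+O(R).$$

It remains to estimate the residual. Since $\tau\times(\tau\times n)=-n$, its leading part is $(u''-w^2u-U')\,n$, which vanishes. What is left comes from the metric factors, from derivatives of $\chi\xi\tau$, and from the cutoffs. All of it is bounded by $Ce^{-cs}/(1+\varrho)$, so $\int|\mathcal R|^2=O(\ln R)$. By (2.9), $\mathcal F[A]\le-J_*|\Sigma|+O(R)$.

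Together with (2.15) this proves that, for every smooth container and every $n$,

$$\boxed{\;\Omega=-P_0\mathcal V-\frac{J_*}{g^2}\,|\Sigma|+O(R).\;}\tag{2.18}$$

For a ball with $n=\hat r^at^a$, the appendix gives a field that saturates (2.16) up to $O(\ln R)$. Therefore

$$\boxed{\;\Omega=-P_0\mathcal V-\frac{R^2}\alpha J_*+\frac{2R}\alpha\int_0^\infty s\,j(s)\,ds+O(\ln R).\;}\tag{2.19}$$

### 2.7. Character of the equilibrium states

We call $(A,\phi_A)$ an equilibrium state if $\mathcal F[A]$ is within $O(R)$ of its infimum. All such states have the same surface thermodynamics, as we now show.

By (2.9) and (2.15), $\int|\phi_A-\phi|^2=O(R)$, where $\phi$ is given by (2.13). Also $|\phi_A|\le u_0$, because truncating $|\phi_A|$ at $u_0$ cannot decrease $L$. Let $Q(\phi)$ be any smooth gauge-invariant density, such as the parton number or entropy density. Since $Q'(0)=0$, we have $|Q(\phi_A)-Q(\phi)|\le C(|\phi_A|+|\phi|)\,|\phi_A-\phi|$. The Schwarz inequality then gives

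$$\int Q(\phi_A)=Q(0)\,\mathcal V+|\Sigma|\int_0^\infty[Q(u)-Q(0)]\,ds+O(R^{3/2}).\tag{2.20}$$

For the magnetic energy, repeat section 2.5 with $B^2$ multiplied by $1+\epsilon$ and with the profile $u(s/\sqrt{1+\epsilon})$. By (a), the first line of (2.14) is again non-negative. By (2.11), the stretched profile has $J=J_*-\frac\epsilon2\int w'^2+O(\epsilon^2)$. Thus

$$\mathcal F[A]+\frac\epsilon2\int B^2\ge-|\Sigma|\left[J_*-\frac\epsilon2\int w'^2+O(\epsilon^2)\right]-O(R).$$

Taking $\epsilon=\pm R^{-1/2}$, we find for every equilibrium state

$$\int B^2=|\Sigma|\int w'^2\,ds+O(R^{3/2}).\tag{2.21}$$

When (2.12) holds, every equilibrium state therefore carries a magnetic energy proportional to the area.

For massless quarks the parton energy density is $3P$. The total energy $\mathcal E$ then obeys

$$g^2(\mathcal E-3P_0\mathcal V)=\int\left[\tfrac12B^2+\tfrac12|D\phi_A|^2+3U\right]=\int\left(B^2+2U\right)-\mathcal F[A].$$

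By (2.11), $\int(w'^2+2U)\,ds=J_*$. Inserting (2.20) and (2.21),

$$\mathcal E=3P_0\mathcal V+\frac{2J_*}{g^2}\,|\Sigma|+O(R^{3/2}).\tag{2.22}$$

### 2.8. Stability of the spherically symmetric solutions

Assume (2.12). We first show that spherical symmetry gives the wrong surface term.

Let $u_\epsilon=(1-\epsilon)u+\epsilon u_n$ with $0<\epsilon\le1$. By convexity, $J[u_\epsilon]\le J_*-\epsilon(J_*-J_n)$ and $u_\epsilon^2\le u^2+\epsilon u_n^2$. Insert $\psi=\zeta u_\epsilon$ in (2.6). We have $\int(a'^2-u^2a^2)\ge0$ and, for $r\le R$,

$$\frac{(a^2-1)^2}{2r^2}-\epsilon u_n^2a^2\ge-\epsilon u_n^2-\tfrac12\epsilon^2R^2u_n^4 .$$

Every gauge field of the form (2.4) therefore has

$$\mathcal F[A]\ge-4\pi R^2\left[J_*-\epsilon(J_*-J_n)+\frac{\epsilon^2}2\int u_n^4\right]-O(R).\tag{2.23}$$

For small fixed $\epsilon$, this exceeds the true infimum by an amount proportional to $R^2$.

Next we show that the solutions of (2.7) are not even local minima. Let $S$ be a smooth field of symmetric traceless maps on the tangent planes of the unit sphere, normalized so that ${\rm tr}\,S^2$ has average 2. Let $h(s)$ be smooth, with fixed compact support in $s>0$. Deform a solution to

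$$A_\epsilon=A_\Sigma+n\times(Z\,dn),\qquad Z=a+\epsilon R\,h\,S .$$

The squared tangential magnetic field is ${\rm tr}\,Z'^2/r^2$, and $|D_\parallel\phi|^2=\psi^2\,{\rm tr}\,Z^2/r^2$. The normal magnetic field has a component $(\det Z-1)/r^2$ along $n$, and a component of size $O(\epsilon h/R)$ orthogonal to $n$. Because $S$ is traceless,

$${\rm tr}\,Z^2=2a^2+\epsilon^2R^2h^2\,{\rm tr}\,S^2,\qquad\det Z=a^2-\tfrac12\epsilon^2R^2h^2\,{\rm tr}\,S^2 .$$

The residual of the undeformed potential $\psi n$ has a part of size $\epsilon R\,h\psi\,|{\rm div}\,S|/r^2$ orthogonal to $n$, and a part of order $\epsilon^2$ along $n$. So (2.9) gives

$$\mathcal F[A_\epsilon]-\mathcal F[A]\le4\pi R^2\epsilon^2\left\{\int\left[h'^2-\left(\psi^2+\frac{a^2}{r^2}\right)h^2\right]ds+O(R^{-2})\right\}+O(\epsilon^4),\tag{2.24}$$

where the last error refers to $\epsilon\to0$ at fixed $R$.

Suppose there were solutions that are local minima, for a sequence $R\to\infty$. The maximum principle applied to (2.7) gives

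$$0\le\psi\le u_0\,\frac{R\sinh mr}{r\sinh mR},\qquad a^2\le1+R^2u_0^2 .$$

Thus $\psi$ and $a/R$ are bounded, and by (2.7) so are their first two derivatives on bounded intervals of $s$. A subsequence converges on such intervals to bounded functions $\bar\psi$ and $b$. These obey

$$\bar\psi''=2b^2\bar\psi+U'(\bar\psi),\qquad b''=b^3-\bar\psi^2b,$$

with $b(0)=0$, $\bar\psi(0)=u_0$ and $0\le\bar\psi\le u_0e^{-ms}$. The braces in (2.24) tend to $H[h]=\int[h'^2-(\bar\psi^2+b^2)h^2]$.

If $b\equiv0$, then $\bar\psi=u_n$, and (2.12) provides an $h$ with $H[h]<0$. Otherwise take $h=b\chi_l$, where $\chi_l$ falls linearly from 1 at $s=l$ to 0 at $s=2l$. The equation for $b$ gives

$$H[b\chi_l]=\int b^2\chi_l'^2-2\int b^4\chi_l^2 .$$

The first term is $O(1/l)$, so $H$ is negative for large $l$. It remains negative when $h$ is approximated by a smooth function of compact support. In both cases (2.24) contradicts local minimality.

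We conclude that, when (2.12) holds and $R$ is large enough, **every spherically symmetric solution is unstable against a non-spherical perturbation.**

## 3. Applications

We now estimate $J_*$. The first two bounds below do not depend on the quark content.

For a lower bound take $h=\sqrt2\,\nu\tanh\nu s$, which has $\int h'^2=4\nu^3/3$. The decaying solution of $f''=h^2f$ is $f=e^{-\sqrt2\nu s}(\sqrt2+\tanh\nu s)$, with $-f'(0)/f(0)=\nu/\sqrt2$. This solution minimizes $\int(f'^2+h^2f^2)$ at fixed $f(0)$. Since $\|u\|_*\le1$,

$$\int u'^2\ge\int\left(u'^2+h^2u^2-h'^2\right)\ge\frac{u_0^2\nu}{\sqrt2}-\frac{4\nu^3}3 .$$

The choice $\nu=2^{-5/4}u_0$ gives

$$\tfrac12\int u'^2\ge c_-u_0^3,\qquad c_-=\frac{2^{-7/4}}3=0.09910\ldots\tag{3.1}$$

For an upper bound take $\tilde u=\sqrt{3/2}\;u_0\,{\rm sech}\,x$, where $x=x_1+u_0s/2$ and $\tanh x_1=1/\sqrt3$. The function $h_0=3\tanh^2x-1$ solves $h_0''+\tilde u^2h_0=0$ and is positive for $s>0$. By (c), $\tilde u$ obeys the constraint. Its integrals are

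$$\tfrac12\int\tilde u'^2=c_+u_0^3,\qquad\int\tilde u^2=(3-\sqrt3)\,u_0,\qquad\int\tilde u^4=\left(3-\tfrac4{\sqrt3}\right)u_0^3,\tag{3.2}$$

with $c_+=(1-3^{-3/2})/8=0.10094\ldots$

Since $U$ is non-negative and proportional to $g^2$, the surface tension at weak coupling is

$$-\frac{J_*}{g^2}=-(0.100\pm0.001)\,\frac{u_0^3}{g^2}+O(1)\tag{3.3}$$

for any flavors and masses. The quoted range is a rigorous enclosure.

For the rest of this section we take the system of DKW, namely (2.2) with $u_0=3\pi/2\lambda$. Then $\hat J=\lambda^3J_*$ depends only on $\alpha$. The normal layer is

$$u_n=\frac{\sqrt2}{\lambda\sinh\sigma},\qquad\sigma=\sigma_0+\frac{\sqrt\kappa\,s}\lambda,\qquad x_0\equiv\coth\sigma_0=\sqrt{1+\tfrac98\pi^2}=3.4789\ldots$$

Its value is $\lambda^3J_n=\frac23\sqrt\kappa\,(x_0^3-1)\simeq6.312\sqrt\alpha$. The test function $h=x_0-\coth\sigma$ gives

$$\|u_n\|_*^2\ge\frac{2(x_0-1)}{\kappa\,(x_0+2)}>\frac{17}\alpha .$$

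So the condensate is present, and section 2.8 applies, for all $\alpha\le17$.

The lower bound can be sharpened. For $0\le\epsilon\le1$,

$$J_*=\frac{1-\epsilon^2}2\int u'^2+\int\left(\frac{\epsilon^2}2u'^2+U\right)\ge(1-\epsilon^2)\,c_-u_0^3+\epsilon J_n .$$

Choose $\epsilon=J_n/(2c_-u_0^3)$, which is allowed for $\alpha\le10$. Combining the result with (3.2),

$$10.37+0.96\,\alpha\;\le\;\hat J\;\le\;10.57+1.12\,\alpha\qquad(\alpha\le10).\tag{3.4}$$

By (2.22), the energy of a ball is

$$\mathcal E-\mathcal E_{\rm ideal}=\frac{2\hat J}\alpha\,\frac{R^2}{\lambda^3}+O(R^{3/2}).\tag{3.5}$$

This replaces (1.1), which was obtained by setting $a\simeq0$ throughout the surface layer and so omits the condensate. At weak coupling the coefficient is about $21/\alpha$, instead of $0.77/\sqrt\alpha$.

DKW also include an interaction term $-g^{-2}\int\phi\cdot U'$ in the energy, but this does not account for the difference. We have $0\le\int uU'\le4\int U\le4(J_*-c_-u_0^3)$. In their convention, $2\hat J$ in (3.5) is therefore replaced by a number between $41.4-2\hat J$ and $2\hat J$.

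### 3.1. Zero baryon number

Here $\lambda=1/2\pi T$ and $P_0=13\pi^2T^4/90$. The stress tensor is traceless, so the mean pressure is $\bar P=\mathcal E/3\mathcal V$. With $X=R/\lambda$, the equation of state is

$$\bar P=\frac{13\pi^2T^4}{90}\left[1+\frac{720\pi}{13}\,\frac{\hat J}{\alpha X}+O(X^{-3/2})\right].\tag{3.6}$$

By (2.20), the surface entropy per unit area is $\frac T6\int u^2ds$.

At the coupling $\alpha=1.568$ used in [4], (3.4) gives $11.87\le\hat J\le12.33$. The normal layer would give $7.90$. The surface and volume terms of (3.6) are then equal at $X\approx1.3\times10^3$, so the ideal gas is approached very slowly.

The numbers in [4] already show that (1.1) is too small. At $T=150$ MeV and $R=10$ fm, the ideal gas has $0.28$ GeV/fm$^3$, and (1.1) adds about $0.3$ GeV/fm$^3$. The numerical solution reported there has $4$ GeV/fm$^3$. This suggests that it contains a spherically symmetric condensate.

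### 3.2. Zero temperature

Here $\lambda=1/(2\sqrt3\,\mu)$ and $P_0=\mu^4/6\pi^2$. The same function $\hat J(\alpha)$ gives

$$\bar P=\frac{\mu^4}{6\pi^2}\left[1+432\pi\,\frac{\hat J}{\alpha X}+O(X^{-3/2})\right].\tag{3.7}$$

The chemical potential is related to the quark number by (2.20):

$$\mathcal N=\frac{2\mu^3}{3\pi^2}\,\mathcal V+\frac{2\mu R^2}\pi\int_0^\infty u^2ds+O(R^{3/2}).$$

## 4. Extensions of the method

Massive flavors are already included in section 2. We now take the gauge group to be $SU(3)$, at $T>0$. Following [4], we place the boundary data (2.3) in the $SU(2)$ subgroup generated by $t^{1,2,3}$. The fields in the interior range over the whole algebra.

At non-zero density a second potential is induced, so the layer has $\phi=u\,n+v\,t^8$ with $v(0)=0$. We now set

$$j=\tfrac12(u'^2+v'^2)+U(u,v),\qquad J_*=\min\left\{\int j\,ds\;:\;\|u\|_*\le1\right\}.\tag{4.1}$$

The function $U$ is even in $u$ and obeys (2.1). The construction of section 2.4 therefore goes through, with the inner minimum taken over $(u,v)$.

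Let $K$ be the least constant such that

$$|p'(x)+p'(-x)-2p'(0)|\le Kx^2\qquad\text{for }|x|\le u_0/2 .$$

The eigenvalues of $\phi$ are $\pm u/2+v/(2\sqrt3)$ and $-v/\sqrt3$, so $|\partial_vU(u,0)|\le g^2Ku^2/(8\sqrt3)$. The equation for $v$ can be written $-v''+M(s)\,v=-\partial_vU(u,0)$, with $M\ge m^2$. By the maximum principle,

$$\sqrt3\,|v(s)|\le\frac{g^2K}8\int_0^\infty\mathcal G(s,s')\,u(s')^2\,ds',\qquad\mathcal G=\frac{\sinh(ms_<)\,e^{-ms_>}}m .\tag{4.2}$$

In particular $v$ decays exponentially.

The upper bounds of section 2.6 and the appendix carry over after adding $v\,t^8$, with the same cutoff as $u$, to the trial potential. This is because $t^8$ commutes with the trial gauge field.

For the lower bound, decompose $W_i$ into the root spaces of $n(y)$ and $t^8$. These spaces do not depend on $s$. In (2.14) the three charged components then see the potentials $u$ and $\frac12(u\pm\sqrt3\,v)$. By the triangle inequality, all three have norm at most 1 provided that

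$$\sqrt3\,\|v\|_*\le1 .\tag{4.3}$$

It remains to turn (4.3) into a condition on the parameters. Let $I(s)=\int_s^\infty u^2$. Testing $\|u\|_*\le1$ with $h(s')=\min(s',s)$ gives $I(s)\le1/s$. It follows that $I(0)\le u_0+I(1/u_0)\le2u_0$. Integrate (4.2) by parts and drop the negative contribution from $s'>s$. With $x=ms$ and $\ln_+=\max(\ln,0)$,

$$\int\mathcal G\,u^2\le e^{-x}\int_0^s\cosh(ms')\,I(s')\,ds'\le e^{-x}\left[1+\ln_+x+\ln_+\frac{2u_0}m+\int_0^x\frac{\cosh x'-1}{x'}\,dx'\right].$$

We have $xe^{-x}\le1/e$ and $xe^{-x}(1+\ln_+x)\le4/e^2$. Comparing power series shows that $x$ times the last integral is at most $\frac32\sinh x$. Hence

$$s\int\mathcal G\,u^2\le\frac2{5m}\left(4+\ln_+\frac{2u_0}m\right).$$

By (b) and (4.2), the inequality (4.3) holds whenever

$$g^2K\left(4+\ln_+\frac{2u_0}m\right)\le10\,m .\tag{4.4}$$

**Under (4.4), the results (2.18)–(2.22) hold for $SU(3)$**, with $j$ and $J_*$ given by (4.1). As before, only (2.22) assumes massless quarks. Two cases deserve mention.

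- If all $\mu_f=0$, then $p'$ is odd, so $K=0$ and $v=0$. The results hold for all masses and every coupling, and $J_*$ is the same as for $SU(2)$. Since (2.9) holds for $SU(3)$, the embedded spherical solutions remain unstable as in section 2.8.
- For arbitrary $\mu_f$ and masses, (4.4) holds at sufficiently weak coupling, because $m\propto g$. The law (3.3) is unchanged.

For $N_f$ massless flavors, (4.4) can be checked directly from $K=2|\sum_f\mu_f|/\pi^2$ and $m^2=g^2N_fT^2/6$.

## 5. Conclusions

The surface thermodynamics of TFQCD is governed by the convex problem (1.3). The color potential must fall off fast enough to keep every charged gluon mode stable. If the quarks cannot screen it that fast, a gluon condensate supplies the remaining charge. A linearly polarized condensate does so with no quartic magnetic energy. A spherically symmetric one must pay that energy, which is why it is unstable.

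These are statements about the model with the boundary conditions (2.3), and the instability is thermodynamic. We have not shown that the infimum in (2.8) is attained, and none of the results needs this. The term of order $R$ has been found only for a ball. For $SU(3)$, if (4.3) fails, our argument gives only the upper bound on $\Omega$.

The physical limitations of the model also remain. It omits the surface terms of the free partons [1]. For $u_0=3\pi/2\lambda$ the potential varies on a scale shorter than $\lambda$, so gradient corrections to the parton pressure need not be small; DKW noted the same difficulty near the wall. The leading term in (3.3), however, comes from the classical Yang-Mills field alone and does not depend on the form of the parton pressure.

## Appendix

Here we construct a field that saturates (2.16) up to $O(\ln R)$. Let $\theta,\varphi$ be polar angles. On the wall, let $\varrho$ be the distance to the nearer pole and $\varrho_S$ the distance to the south pole.

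We first rotate the boundary data with the gauge transformation

$$\exp(-i\vartheta\,\hat\varphi^at^a),\qquad\vartheta=\theta\,\chi(2\varrho_S),$$

where $\hat\varphi$ is the azimuthal unit vector. This is smooth on the wall, and it extends to the ball on multiplying $\vartheta$ by $\zeta(s)$. For $\varrho_S\ge1$ the rotated data are

$$\tilde n=t^3,\qquad\tilde A_\Sigma=-(1-\cos\theta)\,d\varphi\;t^3 .$$

For $\varrho_S\le1$ the data and their derivatives are bounded uniformly in $R$. Everywhere, $|\tilde A_\Sigma|$ and $|d\tilde A_\Sigma|$ are at most $C/(1+\varrho)$.

Let $\Theta(\theta)$ equal $R\theta$ for $\varrho\ge1$, and smooth it near the poles so that its first and second derivatives along the wall are bounded. Let $\chi_0(s)$ fall from 1 at $s=0$ to 0 at $s=1$. Let $\zeta_0(s)$ equal 1 on the support of $\zeta$ and vanish near the center of the ball. The trial field is

$$A=\chi_0\tilde A_\Sigma+\left[\zeta\,(w-w_\infty)\,d\Theta+w_\infty\,d(\zeta_0\Theta)\right]t^1,\qquad\phi=\zeta u\left[t^3+\chi_0(\tilde n-t^3)\right].$$

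It obeys the rotated boundary conditions. The term $w_\infty d(\zeta_0\Theta)\,t^1$ is a pure gauge, so the region $s\ge\delta R$ contributes only exponentially small amounts to $L$ and to $\int|\mathcal R|^2$. In the two columns $\varrho\le1$ both integrands are $O(e^{-cs})$, so the columns contribute $O(1)$.

In the remaining region, $A=\chi_0\tilde A_\Sigma+wR\,d\theta\,t^1$ and $\phi=u\,t^3$. The $t^1$ component of the field strength is exactly $w'R\,ds\wedge d\theta$, whose square is $w'^2R^2/r^2$. The $t^2$ and $t^3$ components vanish for $s\ge1$ and are $O(1/\varrho)$, so their squares integrate to $O(\ln R)$. Also $|D\phi|^2=u'^2+w^2u^2R^2/r^2$. With $r=R-s$ this gives

$$L[A,\phi]=4\pi\int_0^\infty\left[\frac{R^2}2\left(w'^2-w^2u^2\right)-(R-s)^2j\right]ds+O(\ln R).$$

The first term integrates to zero by (2.10).

Since $d\varphi$ and $d\theta$ are orthogonal, $\tilde A_\Sigma$ drops out of the residual in this region. Using (2.10) once more,

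$$\mathcal R=\left[-\frac{2u'}r+w^2u\left(1-\frac{R^2}{r^2}\right)\right]t^3+wu\,\frac{R\cot\theta}{r^2}\;t^1\times t^3 .$$

This is $O(e^{-cs}/\varrho)$, so $\int|\mathcal R|^2=O(\ln R)$. By (2.9),

$$\mathcal F[A]\le-4\pi\int_0^\infty(R-s)^2j\,ds+O(\ln R),$$

which together with (2.16) proves (2.19).
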